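# Exact non-equilibrium equalities in Hamiltonian chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sasa proposed, on numerical evidence, that an irreversible information loss $I$ defined by Lyapunov analysis obeys $\langle e^{-I}\rangle=1$ in the microcanonical ensemble. We compute his quantity in closed form and show that this equality fails. We also prove that no positive weight depending nontrivially on the tangent map of one trajectory can average to unity for all protocols. We then establish two exact equalities of the proposed form, for any number of degrees of freedom. The first holds in a class of uniformly chaotic systems, where $I$ is a difference of integrated local expansion rates and satisfies a detailed fluctuation theorem. The second requires no hyperbolicity and no weak driving, and there $I$ is the Boltzmann entropy change plus an explicit correction.

---

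Thermodynamics forbids many transitions of a thermally isolated system, although the underlying equations of motion are reversible. A chaotic system continually loses information about its initial condition, so one may try to express the prohibition through this loss. Sasa and Komatsu developed this idea for large systems [1].

Sasa then proposed an exact version for a small system [2]. He assigned an "irreversible information loss" $I$ to each trajectory of a driven billiard, and suggested that

$$\langle e^{-I}\rangle_{\rm mc}=1. \tag{1}$$

The average is over the microcanonical measure on the initial energy surface. By Jensen's inequality, (1) implies

$$\langle I\rangle_{\rm mc}\ge 0. \tag{2}$$

His evidence was an argument that he described as non-rigorous, and a histogram $\Pi(I)$ consistent with $\Pi(I)=e^{I}\Pi(-I)$.

In this Letter, we show that (1) is false for the quantity of Ref. [2] (Theorem 1), and that a large class of modifications fails as well (Theorem 2). We then prove (1) and (2) for two new quantities (Theorems 3 and 4).

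The model for (1) is the Jarzynski equality $\langle e^{-\beta(W-\Delta F)}\rangle_{\rm c}=1$, which needs canonical initial conditions [3]. The microcanonical counterparts known to us are of a different kind. The microcanonical Crooks relation [4] gives an integral identity after a sum over initial energies [5]. Adib's equality uses non-Hamiltonian isoenergetic dynamics [6]. Other versions assume energy-independent work statistics [7] or the thermodynamic limit [8]. The finite-system relation of Ding and Cates contains the evolved probability density, and acquires a deficit when the initial support is restricted [9]. Our equalities hold for Hamiltonian motion from one sharp energy surface at finite size, and contain no evolved density.

Throughout, the system has $n$ degrees of freedom and a phase point is $x=(q,p)$. The Hamiltonian is $H_0$ before the protocol and $H_1$ after it. The protocol produces a canonical map $\Phi$, with tangent map $M=D\Phi(x)$. The initial energy surface is $\Sigma_0=\{H_0=E_0\}$.

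We first recall the Lyapunov analysis of Ref. [2]. Let $H_j=|p|^2/2+V_j(q)$, $j=0,1$, have compact energy surfaces and locally bounded $V_j''$. Sasa's soft stadium has $n=2$ and

$$V_j=\tfrac18\left[(|q_1|-\tfrac12)_+^2+q_2^2\right]^4+f_jq_1,\qquad (E_0,f_0,f_1)=(1,0,\tfrac12). \tag{3}$$

The potential is switched at $t=0$. We allow a simultaneous kick $p\mapsto p-\nabla w(q)$; in Ref. [2], $w=0$.

To separate the two neutral directions, a damping term $-\eta\,\delta p$ is added to the linearized equation for $\delta p$. Call the resulting evolution $\mathcal T_\eta$, and put $G_c(\delta q,\delta p)=(\delta q,\delta p+c\,\delta q)$. The substitution $y=e^{\eta t/2}\delta q$ gives

$$\mathcal T_{\pm\eta}(t,0)=e^{\mp\eta t/2}\,G_{\mp\eta/2}\,A(t)\,G_{\pm\eta/2}, \tag{4}$$

where $A(t)$ is the symplectic evolution of $\ddot y=(\eta^2/4-V'')y$. The kick acts as $G_{-w''}$, which commutes with $G_c$.

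The "semi-unstable space" is spanned by the first $n$ Lyapunov vectors. Its definition requires a gap after the $n$th exponent. By (4), this is the following condition.

**(G)** For each steady system, $A$ has no zero Lyapunov exponent on almost every trajectory at the energies concerned.

Oseledets' theorem [10] then gives complementary spaces $\mathsf U_j$ and $\mathsf S_j$ of solutions that decay as $t\to-\infty$ and $t\to+\infty$, respectively. Conservation of the symplectic form makes both Lagrangian.

Almost everywhere, these spaces are graphs $\dot y=u_jy$ and $\dot y=s_jy$ of symmetric matrices. To see this, let $(a,\dot a)$ be a Lagrangian frame of solutions. Since $a^T\dot a$ is symmetric, $\dot a(t_0)$ maps $\ker a(t_0)$ injectively into the orthogonal complement of the range of $a(t_0)$. Thus $\det a(t)\sim C(t-t_0)^{\dim\ker a(t_0)}$ with $C\neq0$. The exceptional times are isolated, so by invariance of the measure the exceptional points form a null set.

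Now evaluate all spaces just after the switch, carrying $\mathsf U_0$ and $\mathsf S_0$ through the kick. We use the same symbol for a space and a frame spanning it. Write $|a|$ for the volume of an $n$-frame, and $[a,b]=|\det(a\ b)|$. The forward and backward Lyapunov frames are

$$e^{\rm F}=G_{-\eta/2}\mathsf U_0,\qquad e^{\rm B}=G_{-\eta/2}\mathsf U_1 .$$

With $\ell_t(a)=\log(|\mathcal T_\eta(t,0)a|/|a|)$, Sasa's integral of the difference between forward and backward expansion rates is

$$I_{\rm def}=\lim_{\eta\to0}\lim_{\tau_\pm\to\pm\infty}\Big\{\ell_{\tau_+}(e^{\rm F})-\ell_{\tau_+}(e^{\rm B})+\ell_{\tau_-}(e^{\rm B})-\ell_{\tau_-}(e^{\rm F})\Big\}. \tag{5}$$

His numerical work replaces the last two terms by an expression obtained from the same analysis of the time-reversed trajectory. After momentum reversal, that analysis uses $\mathcal T_{-\eta}$ and the frames $\tilde e^{\rm F}=G_{\eta/2}\mathsf S_1$ and $\tilde e^{\rm B}=G_{\eta/2}\mathsf S_0$. Define $\tilde\ell_t$ with $\mathcal T_{-\eta}$, put $\sin\theta^{\rm F}=[e^{\rm F},\tilde e^{\rm F}]/(|e^{\rm F}||\tilde e^{\rm F}|)$, and define $\theta^{\rm B}$ likewise. The numerical prescription is

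$$I_\eta=\lim_{t\to\infty}\Big\{\ell_t(e^{\rm F})-\ell_t(e^{\rm B})+\tilde\ell_{-t}(\tilde e^{\rm F})-\tilde\ell_{-t}(\tilde e^{\rm B})\Big\}+\log\frac{\sin\theta^{\rm B}}{\sin\theta^{\rm F}}. \tag{6}$$

The two expressions are not equivalent, so we treat both. As in the theoretical argument of Ref. [2], we also use the uniform average $\langle\cdot\rangle_{\rm sh}$ over a shell $E_0\le H_0\le E_0+\delta E$. If (1) holds on each surface in the shell, it holds for this average.

**Theorem 1.** *Under (G), statements (a)–(c) hold in the shell.*

*(a) For almost every $x$ at which the limit (5) exists, $I_{\rm def}$ is $0$ or $+\infty$. Hence it satisfies (1) only if it vanishes almost surely.*

*(b) Evaluate $u_0,s_0$ at $x$ and $u_1,s_1$ at $\Phi x$. Wherever the determinants are nonzero,*

$$e^{I_\eta}=\left|\frac{\det(u_0-s_1-w'')^2\,\det(u_1-s_0+w''-\eta)}{\det(u_0-s_0)\,\det(u_1-s_1)\,\det(u_0-s_1-w''-\eta)}\right|. \tag{7}$$

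*(c) Fix $\eta>0$, and suppose that these determinants are almost surely nonzero for $w=0$. There are $R>0$ and a vector $k$ such that the kicks $w=\epsilon^2R\cos(k\cdot q/\epsilon)$, whose impulse is $O(\epsilon)$, give $\langle e^{-I_\eta}\rangle_{\rm sh}\to\infty$ as $\epsilon\to0$.*

*(d) Consider free motion at unit speed on a closed connected surface of curvature $-1$, for which (G) and mixing hold. Apply a kick by any real-analytic Morse function $w$ with $|\nabla w|<1$. Then $\lim_{\eta\to0}I_\eta=+\infty$ almost surely, so the left side of (1) is zero.*

*Proof.* (a) If $\mathsf U_1=\mathsf U_0$, the braces in (5) vanish. Otherwise, expand the exterior product of the frame $\mathsf U_1$ in an Oseledets basis of the initial system. It has a component other than $\mathsf U_0$, and every such component has a strictly larger backward exponent than $\mathsf U_0$. Therefore $\ell_{\tau_-}(e^{\rm B})-\ell_{\tau_-}(e^{\rm F})\to+\infty$. The time limit, if it exists, is $0$ or $+\infty$ for each $\eta$, and so is its limit in $\eta$.

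(b) Expand the exterior product of a frame $a$ in an Oseledets basis of the final system. The coefficient of $\mathsf U_1$ has modulus $[a,\mathsf S_1]/[\mathsf U_1,\mathsf S_1]$, and all other components have smaller exponents. This and its time-reversed version give, as $t\to\infty$,

$$\frac{|A(t)\mathsf U_0|}{|A(t)\mathsf U_1|}\to\frac{[\mathsf U_0,\mathsf S_1]}{[\mathsf U_1,\mathsf S_1]},\qquad
\frac{|A(-t)\mathsf S_1|}{|A(-t)\mathsf S_0|}\to\frac{[\mathsf U_0,\mathsf S_1]}{[\mathsf U_0,\mathsf S_0]}.$$

The limits are the same in any fixed norm, so the outer factors in (4) do not affect them. The four frame volumes in (6) cancel, leaving

$$e^{I_\eta}=\frac{[\mathsf U_0,\mathsf S_1]^2\,[\mathsf U_1,G_\eta\mathsf S_0]}{[\mathsf U_0,\mathsf S_0]\,[\mathsf U_1,\mathsf S_1]\,[\mathsf U_0,G_\eta\mathsf S_1]}.$$

After the kick, $\mathsf U_0$ and $\mathsf S_0$ are the graphs of $u_0-w''$ and $s_0-w''$. This gives (7).

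(c) We use two elementary facts. Let $x$ be a random point with a density, and let $Z$ be a measurable map into a separable metric space.

- (O1) If volume-preserving diffeomorphisms $\psi_\epsilon$ tend uniformly to the identity, then $Z(\psi_\epsilon x)\to Z(x)$ in probability. This follows from Lusin's theorem.
- (O2) For $k\ne0$, the pair $(Z(x),\,k\cdot x/\epsilon \bmod 2\pi)$ converges in law to $(Z(x),\vartheta)$, with $\vartheta$ uniform and independent of $x$. This follows from the Riemann–Lebesgue lemma.

Our kick has $w''=-t\,kk^T$ with $t=R\cos(k\cdot q/\epsilon)$. If all four matrices are evaluated at $x$, the reciprocal of (7) becomes

$$g(x,t)=C(x)\,\frac{|d_3(t)|}{d_1(t)^2\,|d_2(t)|},\qquad C(x)>0.$$

Each $d_i$ is the determinant of a rank-one perturbation, so it is affine in $t$, and $d_i(0)\neq0$ by hypothesis. In particular,

$$d_1(t)=d_1(0)\left[1+t\,k^T(u_0-s_1)^{-1}k\right].$$

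The symmetric matrix $(u_0-s_1)^{-1}$ is nonzero. For some $k$ among the coordinate vectors and their pairwise sums, its quadratic form is therefore nonzero on a set of positive measure. Choose $R$ so that, with positive probability, $d_1$ has a root $t_*\in(-R,R)$.

Since $d_3$ has at most a simple zero, $g\ge C'(x)/|t-t_*|$ near $t_*$, with $C'(x)>0$. Hence $g(x,R\cos\vartheta)$ has infinite mean. For almost every $x$, the determinants vanish at only finitely many $\vartheta$. By (O1) and (O2), $e^{-I_\eta}$ thus converges in law to $g(x,R\cos\vartheta)$, however it is defined where (7) is singular. Fatou's lemma gives the claim.

(d) The calculation in (b) holds with covariant derivatives, the curvature operator replacing $V''$. Let $p_0,p_1$ be the momenta before and after the kick, and $\nu_0,\nu_1$ unit normals to them. In the frame parallel and normal to $p_j$, the equation for $y$ has constant coefficients, and

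$$u_j=-s_j={\rm diag}\left(\eta/2,\ \sqrt{|p_j|^2+\eta^2/4}\right).$$

Put $D_\pm=\det(\nu_0\nu_0^T+|p_1|\nu_1\nu_1^T\pm w'')$. These functions are analytic on the connected manifold $\Sigma_0$. Moreover, $D_+>0$ over a minimum of $w$ and $D_->0$ over a maximum. Both are therefore nonzero almost everywhere, and there (7) gives

$$\eta^2e^{I_\eta}\to\frac{|D_+D_-|}{4|p_1|}>0.\qquad\blacksquare$$

One might hope that a better regularization would restore (1). The undriven past is determined by $x$ and the undriven future by $\Phi x$. A quantity built from total expansion factors of the true tangent dynamics is therefore a function of $x$, $\Phi x$ and $M$. The next theorem shows that an equality valid for all protocols cannot use $M$.

**Theorem 2.** *Let $\mu$ be a probability measure on $\mathbb R^{2n}$ with a density, for example the shell measure. Let $F(x,y,M)\in[0,\infty]$ be Borel measurable and continuous in $M\in{\rm Sp}(2n,\mathbb R)$. Suppose that*

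$$\int F(x,\Phi x,D\Phi(x))\,d\mu(x)=1 \tag{8}$$

*for every $\Phi$ generated by a smooth time-dependent Hamiltonian. Then $F(x,y,M)$ is independent of $M$, for $\mu$-almost every $x$ and Lebesgue-almost every $y$.*

*Proof.* We adapt the use of rank-one oscillations from the theory of null Lagrangians [11]. Let $J$ be the standard symplectic matrix, fix $k\in\mathbb R^{2n}\setminus\{0\}$, and put $P_s=1+sJkk^T$. Take a smooth compactly supported function $a$. Take also a smooth $2\pi$-periodic function $\chi$ with $\chi''=1$ on a fraction $1-\delta$ of the period.

Let $\psi_\epsilon$ be the time-one map of the Hamiltonian $\epsilon^2a(y)\chi(k\cdot y/\epsilon)$. Along this flow $y$ changes by $O(\epsilon)$, while $k\cdot y$ changes by only $O(\epsilon^2)$, because $k\cdot Jk=0$. The Hessian along the trajectory is thus $a(y)\chi''(k\cdot y/\epsilon)kk^T+O(\epsilon)$. Since $(Jkk^T)^2=0$,

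$$D\psi_\epsilon(y)=P_{a(y)\chi''(k\cdot y/\epsilon)}+O(\epsilon).$$

Fix a symplectic matrix $M$, and let $b$ be uniform in a box $C$ and independent of $x$. Put $y=Mx+b$, so that $(x,y)$ has a density. The maps $x\mapsto y$ and $x\mapsto\psi_\epsilon(y)$ are both admissible in (8).

Apply (8) to the second map and average over $b$. Use (O1) and (O2) with $Z=(x,y,F(x,y,\cdot))$, the last component carrying the topology of locally uniform convergence. Fatou's lemma and $F\ge0$ give

$$(1-\delta)\,\mathbb E\,F(x,y,P_{a(y)}M)\le1 .$$

Let $\delta\to0$, and then let $a\to s\mathbf 1_B$ pointwise, where $B$ is an open box. Use Fatou's lemma again and subtract $\mathbb E\,F(x,y,M)=1$. The result is

$$\mathbb E\left\{\mathbf 1_B(y)\,[F(x,y,P_sM)-F(x,y,M)]\right\}\le0 .$$

The boxes $B$ and $C$ are arbitrary, and $(y,b)$ are linear coordinates on the space of pairs $(x,y)$. Hence $F(x,y,P_sM)\le F(x,y,M)$ almost everywhere, simultaneously for all rational $s,k,M$. Since $P_s^{-1}=P_{-s}$, equality holds. The transvections $P_s$ generate ${\rm Sp}(2n,\mathbb R)$, so the rational ones generate a dense subgroup. Continuity in $M$ finishes the proof. ∎

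An equality that uses the tangent dynamics in this way must therefore restrict the protocol, admit signed weights, or use further information about the protocol.

We now turn to the first exact equality. In (5), two frames are compared along one trajectory, and one of them is inevitably lost in the remote past. We instead compare forward frames along two trajectories that share their remote past and future.

Let $Q$ be a closed manifold of dimension $n\ge2$. Let $H_0$ be any smooth Hamiltonian on $T^*Q$ whose flow $\phi_0^t$ on the compact regular surface $\Sigma_0$ is Anosov, and let $\mu$ be its microcanonical measure. Let $H_1=|p|^2/2$ for a metric of negative sectional curvature, with flow $\phi_1^t$ on $\Sigma_1=\{|p|=1\}$. We write $E_j^u$ for the unstable spaces, of dimension $n-1$, and $E_j^{cs}$ for the sum of the stable and flow directions.

The final path in $Q$ does not depend on the speed. We therefore describe a protocol by the map $\Psi:\Sigma_0\to\Sigma_1$, which is $\Phi$ followed by $p\mapsto p/|p|$. Call the protocol *fold-free* if the final momentum never vanishes and

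$$D\Psi\,E_0^u(x)\oplus E_1^{cs}(\Psi x)=T_{\Psi x}\Sigma_1\quad\text{for every }x\in\Sigma_0. \tag{9}$$

This says that the forward Lyapunov frame relaxes to the final unstable space. The condition is open in the $C^1$ topology and holds in the absence of driving. Thus it holds for sufficiently weak force pulses and kicks, for switching off a weak force, and for small changes of the metric.

Write ${\rm Jac}(\varphi|E)$ for the factor by which $D\varphi$ expands volume in a subspace $E$. The information lost along a driven trajectory is $\log\Lambda$, where

$$\Lambda(x;s,t)={\rm Jac}\left(\phi_1^t\circ\Psi\circ\phi_0^s\,\middle|\,E_0^u(\phi_0^{-s}x)\right).$$

This logarithm is the time integral of the sum of the first $n-1$ Gram–Schmidt expansion rates, including the contribution of the rescaling. Primes will refer to a second protocol. If $H_0=H_1$, this can be the absence of driving.

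**Theorem 3.** *Let $\Psi$ and $\Psi'$ be joined by a smooth family of fold-free protocols. Continuation along the family gives a homeomorphism $h$ of $\Sigma_0$ and a continuous time shift $c(x)$ such that, as $t\to\infty$,*

$$d(\phi_0^{-t}x,\phi_0^{-t}hx)\to0,\qquad d(\phi_1^t\Psi x,\phi_1^{t+c(x)}\Psi'hx)\to0 .$$

*The limit*

$$I_{\rm L}(x)=\lim_{s,t\to\infty}\left\{\log\Lambda'(hx;s,t+c(x))-\log\Lambda(x;s,t)\right\} \tag{10}$$

*is finite and continuous on $\Sigma_0$, and it satisfies (1) and (2). If $\Pi$ is its distribution and $\Pi'$ is the distribution obtained by exchanging the protocols, then, as measures,*

$$\Pi(I)=e^{I}\,\Pi'(-I). \tag{11}$$

*Proof.* We use two classical properties of smooth Anosov flows.

First, $\mu$ has conditional densities $\rho$ on local unstable manifolds, with [12]

$$\frac{\rho(x')}{\rho(x)}=\lim_{s\to\infty}\frac{{\rm Jac}(\phi_0^s|E_0^u(\phi_0^{-s}x))}{{\rm Jac}(\phi_0^s|E_0^u(\phi_0^{-s}x'))}. \tag{12}$$

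Second, let $D,D'\subset\Sigma_1$ be nearby smooth $(n-1)$-disks transverse to $E_1^{cs}$. Slide $y\in D$ along its local weak stable leaf to $y'\in D'$, and let $c$ be the shift that puts $\phi_1^cy'$ on the local stable manifold of $y$. The map $y\mapsto y'$ is absolutely continuous, with Jacobian

$$\lim_{t\to\infty}\frac{{\rm Jac}(\phi_1^t|T_yD)}{{\rm Jac}(\phi_1^{t+c}|T_{y'}D')}. \tag{13}$$

This is the usual formula for stable holonomy [13], applied to the disks thickened along the flow. Both limits are positive and locally uniform.

Suppose first that $\Psi$ and $\Psi'$ are close members of the family. By (9) and compactness, there is a fixed radius such that every member embeds the unstable disks $W^u_{\rm loc}(x)$ of that radius uniformly transversally to the weak stable foliation.

The local weak stable leaf of $\Psi x$ meets $\Psi(W^u_{\rm loc}(x))$ transversally, at $\Psi x$ only. It therefore meets $\Psi'(W^u_{\rm loc}(x))$ at a unique nearby point, which we call $\Psi'(hx)$. This defines continuous $h$ and $c$ with the stated asymptotics. Exchanging the protocols gives the inverse of $h$, by uniqueness.

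On an unstable disk, $h$ is the composition of $\Psi$, a weak stable holonomy, and the local inverse of $\Psi'$. Its Jacobian with respect to the conditional measure is

$$\frac{\rho(hx)}{\rho(x)}\cdot\frac{{\rm Jac}(\Psi|E_0^u(x))}{{\rm Jac}(\Psi'|E_0^u(hx))}\cdot\lim_{t\to\infty}\frac{{\rm Jac}(\phi_1^t|D\Psi\,E_0^u(x))}{{\rm Jac}(\phi_1^{t+c}|D\Psi'E_0^u(hx))}.$$

By (12) and the chain rule, this product is $e^{-I_{\rm L}(x)}$. In particular, (10) converges and is continuous.

The map $h$ moves each point within its local unstable leaf, so it does not change the transverse factor of $\mu$ in a foliation box. Consequently

$$\mu(hB)=\int_B e^{-I_{\rm L}}\,d\mu \tag{14}$$

for every Borel set $B$.

For a general family, subdivide it into finitely many small steps. The maps $h$ compose, while the shifts and the limits (10) add. Hence (14) still holds.

Taking $B=\Sigma_0$ proves (1). Finally, (10) gives $I'_{\rm L}(hx)=-I_{\rm L}(x)$. By (14), $\langle g(I'_{\rm L})\rangle_{\rm mc}=\langle g(-I_{\rm L})e^{-I_{\rm L}}\rangle_{\rm mc}$ for every bounded measurable $g$, which is (11). ∎

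No damping is needed in (10). By (14), $\langle I_{\rm L}\rangle_{\rm mc}$ is the relative entropy of $h_*\mu$ with respect to $\mu$. It measures how differently the two protocols weight the same asymptotic histories. The mechanism behind (14) is the known transformation law of Gibbs measures under maps that preserve past and future [14], applied here to the pairing induced by driving.

The result is nontrivial in the very system of Theorem 1(d). Compare a weak kick with no driving. Over a minimum of $w$ we have $hx=x$ and $c=0$. The kick sends the unstable normal Jacobi vector $(1,1)$ to $(1,1-w_{\nu\nu})$. Decomposing along $(1,\pm1)$ gives $e^{-I_{\rm L}}=1-w_{\nu\nu}/2\neq1$. By continuity, (2) is then strict.

If an isometry sends $w$ to $-w$, comparing these two weak kicks gives $\Pi'=\Pi$. In that case (11) is precisely the symmetry $\Pi(I)=e^I\Pi(-I)$ sought in Ref. [2].

Next, we remove both hyperbolicity and the fold-free condition. Let $H_0,H_1$ be smooth functions on $\mathbb R^{2n}$ that tend to infinity at infinity, and let $E_0$ be a regular value of $H_0$. Our only further assumption is that all final energies $E_1=H_1(\Phi x)$, $x\in\Sigma_0$, lie in the interior of an interval $[E_-,E_+]$ of regular values of $H_1$ with connected energy surfaces. Define

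$$S_j(E)=\log\int\delta(E-H_j(x))\,dx,\qquad \Delta S=S_1(E_1)-S_0(E_0).$$

On the band $E_-\le H_1\le E_+$, choose a smooth vector field $Y$ with

$$Y\cdot\nabla H_1=1,\qquad {\rm div}\,Y=S_1'(H_1). \tag{15}$$

These conditions involve only the final Hamiltonian.

Such a field always exists, by Moser's argument [15]. Start with $Y_0=\nabla H_1/|\nabla H_1|^2$, whose flux through an energy surface is $e^{S_1(E)}$. By Gauss's theorem, ${\rm div}\,Y_0$ has microcanonical mean $S_1'(E)$, which is Rugh's formula [16]. For fields tangent to the surfaces, the divergence equals the surface divergence with respect to the microcanonical measure. The weighted Poisson equation ${\rm div}\,\nabla_\Sigma v=S_1'-{\rm div}\,Y_0$ therefore has a unique zero-mean solution on each connected surface, smooth in $E$. Then $Y=Y_0+\nabla_\Sigma v$ satisfies (15).

For each trajectory, put

$$\alpha=\nabla H_0(x)\cdot M^{-1}Y(\Phi x). \tag{16}$$

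This is $\partial E_0/\partial E_1$ when the final point is displaced along $Y$. It is also an expansion factor of the neutral direction. Indeed, let $X_j$ be the Hamiltonian vector fields, with $\omega(X_j,\cdot)=dH_j$. Then $\alpha=\omega(MX_0,Y)$ and $\omega(X_1,Y)=1$. So $\alpha$ is the coefficient of $X_1$ when $MX_0$ is decomposed along $X_1$, $Y$ and their symplectic complement.

Let $N(x)$ be the number of points of $\Phi(\Sigma_0)$ on the integral curve of $Y$ through $\Phi x$. We define

$$I_{\rm S}=\Delta S-\log|\alpha|+\log N, \tag{17}$$

with $I_{\rm S}=+\infty$ if $\alpha=0$ or $N=\infty$.

**Theorem 4.** *Let $z$ be a global minimum point of $H_1$. For every protocol as above and every choice of $Y$,*

$$\langle\alpha\,e^{-\Delta S}\rangle_{\rm mc}=\begin{cases}1,&H_0(\Phi^{-1}z)<E_0,\\[2pt] 0,&H_0(\Phi^{-1}z)>E_0.\end{cases} \tag{18}$$

*In the first case, $I_{\rm S}$ satisfies (1). In both cases, $\langle e^{-I_{\rm S}}\rangle_{\rm mc}\le1$ and (2) holds. If $\alpha>0$ throughout $\Sigma_0$, then the first case occurs and $N=1$.*

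*Proof.* Fix a reference surface $\Sigma_*$ in the band, with microcanonical measure $\mu_*$. The flow of $Y$ gives coordinates $(E,\xi)\in[E_-,E_+]\times\Sigma_*$ in which $Y=\partial_E$. By (15), this flow preserves $e^{-S_1(H_1)}dx$. Hence

$$dx=e^{S_1(E)}\,dE\,d\mu_*(\xi).$$

Equivalently, the pullback of $\mu_*$ by $\xi$ is the form $e^{-S_1}\iota_Y\,dx$.

Let $\pi=\xi\circ\Phi:\Sigma_0\to\Sigma_*$. For any vector $v$, the restriction of $\iota_v\,dx$ to $\Sigma_0$ is $(v\cdot\nabla H_0)\,e^{S_0}\mu$, where $\mu$ is the initial microcanonical measure. Since $\Phi$ preserves $dx$, taking $v=M^{-1}Y$ gives

$$\pi^*\mu_*=\alpha\,e^{-\Delta S}\mu .$$

The area formula now yields, for bounded measurable $g$,

$$\langle g\,|\alpha|e^{-\Delta S}\rangle_{\rm mc}=\int_{\Sigma_*}\sum_{x\in\pi^{-1}(\xi)}g(x)\,d\mu_*(\xi). \tag{19}$$

The preimages of $\xi$ correspond to the zeros of

$$b_\xi(E)=H_0(\Phi^{-1}(E,\xi))-E_0,$$

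and $b_\xi'=\alpha$ at each zero. By Sard's theorem, the zeros are simple and finite in number for almost every $\xi$.

It remains to find the signs at the endpoints. The sets $\{H_1\le E_-\}$ and $\{H_1\ge E_+\}$ are connected, because each of their components meets the connected boundary surface. Neither meets $\Phi(\Sigma_0)$, so $H_0\circ\Phi^{-1}-E_0$ has a constant nonzero sign on each. The second set is unbounded, so $b_\xi(E_+)>0$. The first contains $z$, so $b_\xi(E_-)$ has the sign of $H_0(\Phi^{-1}z)-E_0$.

The number of upward crossings of $b_\xi$ minus the number of downward crossings is therefore $1$ in the first case of (18), and $0$ in the second. Taking $g={\rm sign}\,\alpha$ in (19) proves (18).

Taking $g=1/N$ gives $\langle e^{-I_{\rm S}}\rangle_{\rm mc}=\mu_*(\pi\Sigma_0)\le1$, and Jensen's inequality gives (2). In the first case every $b_\xi$ has a zero, so $\pi$ is onto and (1) holds. If $\alpha>0$ everywhere, all crossings are upward. Then $N=1$, and the left side of (18) is positive, so it equals one. ∎

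Thus one trajectory, run backward from the final ground state, decides which case occurs. For the stadium (3), $H_1$ is convex, so all its energy surfaces above the minimum are regular and connected. Minimizing $V_1$ gives

$$H_0(z)=\tfrac18f_1^{8/7}<\tfrac1{16}<E_0 .$$

The potential (3) is only $C^{1,1}$ at the junctions of the wall. After an arbitrarily slight convex smoothing there, $I_{\rm S}$ satisfies (1) exactly for Sasa's billiard, with his protocol and parameter values.

The factor $\alpha$ cannot be omitted. For a sudden change $\omega_0\to\omega_1$ of one harmonic oscillator, $e^{-\Delta S}=\omega_1/\omega_0$ on every trajectory. With $Y=x/2H_1$ we have $\alpha=E_0/E_1$. Its mean is the phase average of $[\cos^2\vartheta+(\omega_1/\omega_0)^2\sin^2\vartheta]^{-1}$, which is $\omega_0/\omega_1$, as (18) requires.

In summary, (1) fails for the information loss of Ref. [2], whether one takes its definition or its numerical prescription. It holds exactly for the paired information loss (10), and for the corrected entropy change (17) under the ground-state condition in (18). The counterexample in Theorem 1(d) is unconditional. For the stadium, parts (a)–(c) assume (G), which is needed to define the original quantity. We have not evaluated $\langle e^{-I_\eta}\rangle_{\rm mc}$ for the particular unkicked step simulated in Ref. [2], and we do not explain the shape of its histogram.

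Sasa and Komatsu argued, using a Fermi–Pasta–Ulam chain as a test, that irreversible information loss should equal the entropy change in the thermodynamic limit [1]. Their entropy is $\log\Omega$, where $\Omega(E)$ is the volume enclosed by the energy surface. For $I_{\rm S}$, such a statement can be proved in the following quench of that chain.

Take $n$ particles with fixed ends and $H_0=K+V_2+V_4$, the sum of the kinetic, harmonic and quartic energies, with positive coefficients. Switch off $V_2$ suddenly. Homogeneity gives $\Omega_1\propto E^{3n/4}$, so $Y=(q/4,p/2)/H_1$ satisfies (15). Then

$$\alpha=\frac{K+V_2/2+V_4}{E_1}=\frac{E_0+E_1}{2E_1}>0,$$

and $N=1$. With $T_0=\Omega_0(E_0)/\Omega_0'(E_0)$, (17) becomes

$$e^{-I_{\rm S}}=\frac{2(E_0+E_1)}{3nT_0}\,\frac{\Omega_0(E_0)}{\Omega_1(E_1)}.$$

Equipartition gives $nT_0=2\langle K\rangle_{\rm mc}=\langle2V_2+4V_4\rangle_{\rm mc}$, and hence $3/4\le E_0/nT_0\le1$. Since $0<E_1\le E_0$, the prefactor lies between $1/2$ and $4/3$. Therefore

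$$|I_{\rm S}-\Delta\log\Omega|\le\log2$$

for every trajectory and every $n$. For general protocols we have not shown that the correction in (17) is subextensive.

Finally, (11) has the form of the Crooks relation [3], but it compares two driven conservative systems. It differs from the Gallavotti–Cohen theorem [17], which concerns long-time phase space contraction in a steady state. Two ingredients of (17) also have precedents: logarithmic Jacobians enter targeted free energy perturbation [18], and the counting of preimages enters Ruelle's folding entropy [19]. Here the non-invertible map is the projection of an exactly Hamiltonian evolution onto an energy surface, and the unity in (1) is its topological degree.

---

[1] S. Sasa and T. S. Komatsu, Phys. Rev. Lett. **82**, 912 (1999); Prog. Theor. Phys. **103**, 1 (2000).

[2] S. Sasa, *A non-equilibrium equality in Hamiltonian chaos*, arXiv:nlin/0006042.

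[3] C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997); G. E. Crooks, Phys. Rev. E **60**, 2721 (1999).

[4] B. Cleuren, C. Van den Broeck and R. Kawai, Phys. Rev. Lett. **96**, 050601 (2006).

[5] P. Talkner, M. Morillo, J. Yi and P. Hänggi, arXiv:1305.2259.

[6] A. B. Adib, arXiv:cond-mat/0408078.

[7] L. Knipschild, A. Engel and J. Gemmer, arXiv:2007.11829.

[8] L. A. Williamson, arXiv:2409.10810.

[9] M. Ding and M. E. Cates, arXiv:2607.06814.

[10] V. I. Oseledets, Trans. Moscow Math. Soc. **19**, 197 (1968).

[11] J. M. Ball, J. C. Currie and P. J. Olver, J. Funct. Anal. **41**, 135 (1981). For null Lagrangians on groups of diffeomorphisms, see M. Buliga, arXiv:math/0511235.

[12] Ya. B. Pesin and Ya. G. Sinai, Ergodic Theory Dynam. Systems **2**, 417 (1982).

[13] C. Pugh and M. Shub, Invent. Math. **15**, 1 (1972); Ya. B. Pesin, *Lectures on Partial Hyperbolicity and Stable Ergodicity* (EMS, 2004).

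[14] D. Capocaccia, Commun. Math. Phys. **48**, 85 (1976); D. Ruelle, *Thermodynamic Formalism* (Addison-Wesley, 1978).

[15] J. Moser, Trans. Amer. Math. Soc. **120**, 286 (1965).

[16] H. H. Rugh, Phys. Rev. Lett. **78**, 772 (1997).

[17] G. Gallavotti and E. G. D. Cohen, Phys. Rev. Lett. **74**, 2694 (1995); G. Gentile, arXiv:chao-dyn/9603008.

[18] C. Jarzynski, Phys. Rev. E **65**, 046122 (2002).

[19] D. Ruelle, J. Stat. Phys. **85**, 1 (1996).
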